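\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\ba}{\mathbf a}
\newcommand{\bB}{\mathbf B}
\newcommand{\bU}{\mathbf U}
\newcommand{\bn}{\mathbf n}
\newcommand{\mm}{\mathbf m}
\newcommand{\ind}[1]{\mathbf 1_{#1}}
\DeclareMathOperator{\meas}{meas}

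\title{Limit points and long gaps between primes: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baker and Freiberg showed that, for a wide class of functions $f$, among any five nonnegative real numbers there are two that differ by a limit point of $(p_{n+1}-p_n)/f(p_n)$. Fewer numbers suffice if the primes have a higher level of distribution. We give a short proof of their theorem, including its conditional part, and for a slightly wider class of functions. The proof needs no hypergraph covering theorem, no estimate for smooth numbers, and no asymptotics from the multidimensional sieve. It rests on one elementary sieve weight and one variance estimate.
\end{abstract}

\maketitle

\section{Introduction}

Write $p_n$ for the $n$th prime and $d_n:=p_{n+1}-p_n$. For a positive function $f$, let $\cL[f]$ be the set of limit points of $(d_n/f(p_n))$ in $[0,\infty]$. The prime number theorem makes $f=\log$ the natural first choice, and Erd\H os conjectured that $\cL[\log]=[0,\infty]$. Banks, Freiberg and Maynard \cite{BFM} proved that among any nine nonnegative reals, two differ by an element of $\cL[\log]$. Pintz \cite{PIN} reduced nine to five, and Merikoski \cite{MER} reduced it to four. Lau \cite{LAU} has recently deduced Erd\H os's conjecture from the Elliott--Halberstam conjecture.

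For larger $f$, a result of this kind contains a theorem on long gaps between primes. Pintz's result allows $f$ to be as large as the Erd\H os--Rankin function. Baker and Freiberg \cite{BF} reached every sufficiently regular
\[
 f(T)=o(\log T\log_2T\log_4T/\log_3T)
\]
by reworking the construction of Ford, Green, Konyagin, Maynard and Tao \cite{FGKMT}. Here is a representative case.

\begin{theorem}\label{thm:main}
Let $R_1(T):=\log T\log_2T/\log_3T$. If $0\le\alpha_1\le\dots\le\alpha_5$, then $\alpha_j-\alpha_i\in\cL[R_1]$ for some $i<j$.
\end{theorem}

Our aim is a short proof of their general result \cite[Theorem 6.2]{BF}, which treats every level of distribution $\theta\in(0,1]$. Its statement needs some definitions, so it is postponed to Theorem \ref{thm:general}. The proof gives a little more than the original. The range of $f$ extends to $o(\log T\log_2T/(\log_4T)^3)$, and $\lfloor2/\theta\rfloor+1$ numbers suffice in place of $\lceil2/\theta\rceil+1$. Section \ref{sec:strategy} explains where the savings come from and which ideas are borrowed.

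\section{Notation and terminology}

The letters $p,q,s$ denote primes, $\log_j$ is the $j$-fold logarithm, $\phi$ is Euler's function, and $\omega(n)$ is the number of distinct prime factors of $n$. We write $\PP$ and $\EE$ for probability and expectation, and use boldface for random integers and random sets. A family of residue classes \emph{covers} the integers in its union. Put
\[
 E(X;m):=\max_{(a,m)=1}\Big|\#\{X<p\le2X:p\equiv a\ (m)\}-\frac{\pi(2X)-\pi(X)}{\phi(m)}\Big|.
\]
Trivially, $E(X;m)\ll X/\phi(m)$ for $m\le X$.

Besides Mertens' estimates and the prime number theorem with its classical error term, the proof of Theorem \ref{thm:general} quotes two facts. The first is the elementary inequality from Selberg's sieve,
\begin{equation}\label{eq:selberg}
 \sum_{\substack{d\le D,\ (d,Q)=1\\ d\text{ squarefree}}}\frac1{\phi(d)}\ge\frac{\phi(Q)}Q\log D\qquad(D,Q\ge1).
\end{equation}
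The second is the Bombieri--Vinogradov theorem with the exceptional modulus removed (see \cite[proof of Theorem 3.2]{MAY2}). It says that for each large $x$ there is an $s_0$, either $1$ or a prime, such that
\begin{equation}\label{eq:BV}
 \sum_{m\le x^{1/3},\ (m,s_0)=1}E(x;m)\ll x\exp(-c_0\sqrt{\log x}),
\end{equation}
where $c_0>0$ is absolute. To pass to unconditional statements such as Theorem \ref{thm:main} we use, as \cite{BF} does, the variant of Bombieri--Vinogradov in \cite[Theorem 4.2]{BFM}.

\section{Proof strategy}\label{sec:strategy}

The outline is that of \cite{BFM,BF}. We choose one residue class for each prime up to $Cx$, so as to cover a long interval apart from a few small clusters in prescribed positions. A sieve weight then finds a translate of the interval in which two clusters contain primes and everything outside the clusters is composite.

In \cite{BF}, the first step uses the sieve weights of \cite[Theorem 5]{FGKMT}, which rest on \cite{MAY2}, together with the hypergraph covering theorem of \cite{FGKMT} and smooth number estimates. The probabilistic argument of \cite{FGKMT} is repeated so that it avoids the clusters. The second step uses a separate set of sieve asymptotics from \cite{BFM}. We make three changes.

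\emph{One weight serves both steps.} If each prime $s$ divides each of $r$ random integers independently with probability $1/(s-r+1)$, then conditioning on pairwise coprimality gives exactly the local densities of $r$ linear forms. The same model gives the densities when one form is prime. Every estimate we need then follows from orthogonality and Markov's inequality (\S\ref{sec:weight}). The weight itself, a truncated product with profile $1/\log d$, is essentially Maynard's \cite{MAY1,MAY2}, written in Selberg's diagonal form. A similar orthogonal expansion is used in \cite{OAI} to produce composite numbers.

\emph{Independent choices replace hypergraph covering.} We use the tilted sieve of GPT-5.6 Sol \cite{GPT}, for which our source is Freiberg's exposition \cite{FRE}. The tilt, the covering of composite survivors in groups, and the control of correlations by greatest common divisors all come from there. Weighting a group by the reciprocal of its survival probability goes back to \cite{FGKMT}. The argument of \cite{GPT} still uses hypergraph covering, while the elementary part treated in \cite{FRE} falls short of the length required in \cite{BF}. Our Lemma \ref{lem:variance} treats primes and composites together, and there is enough room to choose the last residue classes independently.

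\emph{The clusters are chosen last.} A typical prime in the interval can be uncovered at negligible cost (Corollary \ref{cor:cover}), so the random construction can ignore the clusters.

The concluding second moment argument, with its upper bound for prime pairs, is that of \cite{BFM} as sharpened in \cite{PIN}.

\section{A modification of Maynard--Tao}\label{sec:weight}

\subsection{Main results}
Fix $0<\varepsilon<1/100$. Let $X$ be large, and let $r\le(\log X)^{1/15}$ be an integer that is large in terms of $\varepsilon$. Let $Q$ be a positive integer divisible by every prime up to $r^5$, with $\omega(Q)\le(\log X)^2$, and put $v:=\phi(Q)/Q$. In this section $s$ runs over the \emph{sieving primes}, namely the primes $s\le X$ with $s\nmid Q$. The letters $d,e$, with or without subscripts, denote squarefree products of sieving primes. Implied constants are absolute.

Put $\rho(d):=\prod_{s\mid d}(s-r)$. For $(\log X)^3\le D\le X$ we have
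\begin{equation}\label{eq:G}
 v\log D\le G(D):=\sum_{d\le D}\frac1{\rho(d)}\le\prod_{s\le D}\Big(1+\frac1{s-r}\Big)\le2v\log D\le\log X.
\end{equation}
The lower bound follows from \eqref{eq:selberg}. The upper bound follows from Mertens' theorem, because $\exp(\gamma)<2$, $\sum_sr/s^2\le r^{-4}$, and $\sum_{p\mid Q,\,p>D}1/p=o(1)$.

A \emph{weight of level} $D\le X$ is a function on $\mathbb Z^r$ of the form
\[
 F(m_1,\dots,m_r)=\sum_{\substack{e_1\cdots e_r\le D\\ e_j\mid m_j\ \forall j}}\lambda(e_1,\dots,e_r),\qquad|\lambda|\le(\log X)^{r+1}.
\]
There are at most $D(1+\log X)^r$ coefficients, so
\begin{equation}\label{eq:sup}
 |F|\le\sum|\lambda|\le DX^{o(1)}.
\end{equation}
Let $F_i$ be the weight obtained from $F$ by setting $m_i=1$. It agrees with $F$ whenever $m_i$ is a prime exceeding $X$.

Let $\mm_1,\dots,\mm_r$ be random squarefree products of sieving primes, the events $s\mid\mm_j$ being independent and of probability $1/(s-r+1)$. Let $\cC$ be the event that the $\mm_j$ are pairwise coprime, and $\cC_i$ the event that those with $j\ne i$ are. Evaluating all functions at $(\mm_1,\dots,\mm_r)$, define
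\[
 \|F\|^2:=\EE F^2,\qquad I(F):=\EE(F^2\mid\cC),\qquad J_i(F):=\EE(F_i^2\mid\cC_i).
\]

\begin{proposition}[A good weight]\label{prop:weight}
There are a weight $F$ of level $X^\varepsilon$ and a number $u\gg\varepsilon^3\log r$ such that the following hold for all $i\le r$, with $\beta:=(u/r)v\log X$.
\begin{enumerate}
\item[(i)] $I(F)\le1+\varepsilon$.
\item[(ii)] $J_i(F)\ge(1-O(\varepsilon))\beta$.
\item[(iii)] If $j\ne i$ and $X^\varepsilon\le D\le X^{1/2}$, there is a weight $F'$ of level $X^\varepsilon D$ that agrees with $F$ whenever $m_j$ is a prime exceeding $X$, and satisfies $J_i(F')\le(1+\varepsilon)\beta^2/(v\log D)$.
\end{enumerate}
\end{proposition}

\begin{lemma}[Transfer to the integers]\label{lem:transfer}
Let $F$ be a weight of level $D$, let $W\mid Q$ and $b\in\mathbb Z$, and let $L=(L_1,\dots,L_r)$ be integer polynomials of degree at most one.
\begin{enumerate}
\item[(i)] Suppose that modulo every sieving prime the $L_j$ have one root each, and these roots are distinct. Then for any interval $\cI$ of length $|\cI|$,
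\[
 \sum_{n\in\cI,\ n\equiv b\ (W)}F(L(n))^2=\frac{|\cI|}WI(F)+O(D^2X^{o(1)}).
\]
\item[(ii)] Suppose instead that modulo every sieving prime the $L_j$ with $j\ne i$ have one root each, and these roots are distinct and nonzero. If $(b,W)=1$, $D^2W\le X$ and
\begin{equation}\label{eq:dist}
 \sum_{e\le D^2}E(X;eW)\le\frac X{\phi(W)(\log X)^{20r^2}},
\end{equation}
then
\[
 \sum_{X<p\le2X,\ p\equiv b\ (W)}F_i(L(p))^2=\frac X{\phi(W)\log X}\big((1+o(1))J_i(F)+o(1)\big).
\]
\end{enumerate}
\end{lemma}

\subsection{Proofs}

\begin{proof}[Proof of Lemma \ref{lem:transfer}]
Given $\cC$, different sieving primes still behave independently. The odds that $s$ divides a specified $\mm_j$, against its dividing none of them, are $1:(s-r)$. Hence $\PP(s\text{ divides }\mm_j\mid\cC)=1/s$. With only $r-1$ coordinates the same odds give $\PP(s\text{ divides }\mm_j\mid\cC_i)=1/(s-1)$ for $j\ne i$.

On expanding the square, each term imposes conditions $e_j\mid m_j$, where $e_1\cdots e_r\le D^2$, and $e_i=1$ in case (ii). If the $e_j$ are not pairwise coprime, these conditions fail both for $L(n)$ and in the conditioned model. Otherwise put $e:=e_1\cdots e_r$. The conditions have conditional probability $1/e$ in case (i) and $1/\phi(e)$ in case (ii). They confine the variable of summation to one class modulo $eW$, which is reduced in case (ii). This gives the main terms, and (i) follows from \eqref{eq:sup}.

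In (ii), each $e$ arises from at most $(3r)^{\omega(e)}$ terms. Also $\sum_e(9r^2)^{\omega(e)}/\phi(e)\le(\log X)^{9r^2}$ by \eqref{eq:G}. By Cauchy--Schwarz, \eqref{eq:dist} and the trivial bound for $E$, the error is at most
\[
 (\log X)^{2r+2}\sum_{e\le D^2}(3r)^{\omega(e)}E(X;eW)\ll\frac X{\phi(W)}(\log X)^{2r+2+9r^2/2-10r^2},
\]
which is acceptable.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:weight}]
Define
\[
 \chi_d(m):=\prod_{s\mid d}\Big(\frac1{s-r}-\Big(1+\frac1{s-r}\Big)\ind{s\mid m}\Big).
\]
At $m=\mm_j$ the factors are independent, with mean $0$ and variance $1/(s-r)$. So the $\chi_d$ are orthogonal, and
\[
 \|\chi_d\|^2=\chi_d(1)=1/\rho(d).
\]
For a fixed $e$, the coefficients of $\ind{e\mid m}$ in all the $\chi_d$ have absolute values summing to $\prod_s(1+1/(s-r))\le\log X$.

Put $\ell:=\varepsilon^3\log X/(r\log r)$, so that $\ell\ge\sqrt{\log X}$ and $r\ell\le\frac\varepsilon2\log X$. By \eqref{eq:G}, $G(D^3)-G(D)\asymp v\log D$ when $\ell\le\log D\le r\ell$. Splitting at $\log d=3\ell,9\ell,\dots$ therefore gives
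\[
 \Sigma_1:=\sum_{\ell<\log d\le r\ell}\frac1{\rho(d)\log d}\asymp v\log r,\qquad
 \Sigma_2:=\sum_{\ell<\log d\le r\ell}\frac1{\rho(d)(\log d)^2}\asymp\frac v\ell.
\]
Let $c(d):=\Sigma_2^{-1/2}/\log d$ in this range, and $c(d):=0$ otherwise. Then $c(d)^2\ll1/(\ell v)=o(1)$, since \eqref{eq:G} with $D=(\log X)^3$ shows that $v\gg1/\log_2X$. The function $\xi:=\sum_dc(d)\chi_d$ has $\|\xi\|=1$. We take
\[
 \beta:=\xi(1)^2=\Sigma_1^2/\Sigma_2\asymp\ell v(\log r)^2,
\]
which makes $u\asymp\varepsilon^3\log r$, and
\[
 F(m_1,\dots,m_r):=\sum_{d_1\cdots d_r\le X^\varepsilon}\ \prod_{j=1}^rc(d_j)\chi_{d_j}(m_j).
\]
This is a weight of level $X^\varepsilon$, with coefficients bounded by $(\log X)^r$.

\emph{Upper bounds.} Each of $\cC$ and $\cC_i$ fails with probability $O(\sum_sr^2/s^2)=O(r^{-3})$. Conditioning on either of them thus multiplies a mean square by at most $1+\varepsilon$. Orthogonality gives $\|F\|\le1$, which proves (i).

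Setting $m_i=1$ replaces the sum over $d_i$ by a partial sum of $\sum_dc(d)/\rho(d)=\sqrt\beta$, whose terms are nonnegative. Doing this in two coordinates gives $\|(F_j)_i\|\le\beta$, again by orthogonality. Selberg's weight $\Theta:=G(D)^{-1}\sum_{d\le D}\chi_d$ satisfies $\Theta(1)=1$ and $\|\Theta\|^2=1/G(D)$. Take $F':=F_j\,\Theta(m_j)$. By independence, $\|F'_i\|^2\le\beta^2/G(D)$, and (iii) follows from \eqref{eq:G}.

\emph{Lower bound.} We compare $F_i$ with $\sqrt\beta\,\Xi$, where $\Xi:=\prod_{j\ne i}\xi(m_j)$. The partial sum over $d_i$ is complete whenever $\prod_{j\ne i}d_j\le X^{\varepsilon/2}$. Let $\mathbf d_j$ be independent random integers with $\PP(\mathbf d_j=d)=c(d)^2/\rho(d)$, so that $\EE\log\mathbf d_j=\Sigma_1/\Sigma_2\ll\varepsilon^3(\log X)/r$. Orthogonality and Markov's inequality give
\[
 \|F_i-\sqrt\beta\,\Xi\|^2\le\beta\,\PP\Big(\sum_{j\ne i}\log\mathbf d_j>\frac\varepsilon2\log X\Big)\ll\varepsilon^2\beta.
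\]
If $s\mid m$ and $s\nmid d$, then $\chi_{sd}(m)=-\chi_d(m)$. Hence
\[
 \EE\big(\xi(\mm_j)^2\ind{s\mid\mm_j}\big)=\frac1{s-r+1}\sum_{d:\,s\nmid d}\frac{(c(d)-c(sd))^2}{\rho(d)}\ll\frac{G(\exp(r\ell))}{s\ell v}\ll\frac rs.
\]
Summing over $s$ and over pairs of coordinates, we get $\|(1-\ind{\cC_i})\Xi\|^2\ll\sum_sr^4/s^2\le1/r\le\varepsilon^2$. Since $\|\Xi\|=1$, the triangle inequality now gives $J_i(F)\ge\|\ind{\cC_i}F_i\|^2\ge(1-O(\varepsilon))\beta$.
\end{proof}

\section{A modification of the tilted sieve}\label{sec:cover}

\subsection{Main results}
For large $x$, put
\[
 y:=\frac{x\log x}{(\log_3x)^3},\qquad w:=(\log x)^{100},\qquad k:=\Big\lfloor\frac{\log x}{(\log_2x)^2}\Big\rfloor,\qquad\tau:=\frac{10\log_3x}{\log x}.
\]
Note that $2kx=o(y)$. Let $\cS$ be the set of primes in $(w,x]$, and $\cP$ the set of primes in $(x,2x]$. Let $\cZ$ be a set of primes, to be avoided in the end, such that
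\begin{equation}\label{eq:Z}
 \sum_{p\in\cZ,\ p\ge p'}\frac1p\ll\frac1{p'}\ll\frac1{\log x}\qquad(p'\in\cZ).
\end{equation}
Each dyadic interval then contains $O(1)$ elements of $\cZ$. Constants in this section may depend on those in \eqref{eq:Z}. Let $\cV$ be the set of squarefree integers in $(2x,y]$ with no prime factor in $[2,w]\setminus\cZ$.

\begin{theorem}[Sieving an interval]\label{thm:cover}
For all large $x$, there are residue classes $a_p\ (p)$, $w<p\le2x$, that cover all but $O(x/\log x)$ elements of $\cV$.
\end{theorem}

\begin{corollary}\label{cor:cover}
Fix positive integers $M\mid K$. There is a constant $C>2$ such that the following holds for all large $x$. Given intervals $\cI_1,\dots,\cI_M\subseteq(2x,y]$ of length $x/\log x$, possibly overlapping, there are disjoint sets of integers $\cH_j\subseteq\cI_j$ of size $K/M$, and classes $a_p\ (p)$ for $p\le Cx$, $p\notin\cZ$, such that the uncovered integers in $(2x,y]$ are exactly those of $\cH:=\cH_1\cup\dots\cup\cH_M$.
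\end{corollary}

\begin{proof}[Deduction of Corollary \ref{cor:cover}]
Take the classes of Theorem \ref{thm:cover}, and $a_p=0$ for $p\le w$, $p\notin\cZ$. An uncovered integer of $(2x,y]$ outside $\cV$ is divisible by some $p^2$ with $p>w$ or $p\in\cZ$. There are $O(y/(\log x)^2)$ such integers, so $O(x/\log x)$ integers are uncovered in all.

A class modulo $p\le2x$ has at most $2y/p$ elements in $(2x,y]$. Define the \emph{cost} of an integer $h\in(2x,y]$ to be the sum of $1/p$ over those $p\in(w,2x]$ with $h\equiv a_p\ (p)$. The costs add up to at most $\sum_{p>w}2y/p^2\ll y/w$. So only $O(y/(\log x)^{98})$ integers cost more than $(\log x)^{-2}$. Each $\cI_j$ contains $\gg x/(\log x)^2$ primes, and we may therefore form the $\cH_j$ from primes of cost at most $(\log x)^{-2}$.

Discard the classes that meet $\cH$, all of which have $p>w$, and the classes with $p\in\cZ$. This uncovers $O(y/(\log x)^2)$ further integers. Now take the $O(x/\log x)$ uncovered integers $n\notin\cH$ in turn. Cover each by the class $n\ (p)$, where $p\in(2x,Cx]\setminus\cZ$ is an unused prime not dividing $\prod_{h\in\cH}(n-h)$. The last condition excludes at most $K$ primes each time, so this is possible if $C$ is large. Every prime still without a class exceeds $K$, and can be given a class that misses $\cH$.
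\end{proof}

\subsection{Proof of Theorem \ref{thm:cover}}
We first use Proposition \ref{prop:weight} to find short progressions that are rich in primes.

\begin{lemma}\label{lem:primes}
There are random integers $\bn_p$, $p\in\cP$, with $\PP(\bn_p=n)\le x^{-1/2}$ for all $n$, such that every prime $q\in(2x,y]$ satisfies
\[
 \sum_{p\in\cP}\sum_{j=1}^k\PP(\bn_p+jp=q)\gg\frac xy\log_2x.
\]
\end{lemma}

\begin{proof}
Let $r:=\lfloor(\log x)^{1/15}\rfloor$, let $s_0$ be as in \eqref{eq:BV}, and let $W$ be the product of the primes up to $r^5$ other than $s_0$. Thus $W\le\exp(2(\log x)^{1/3})$. Take $F$ from Proposition \ref{prop:weight}, with $X=x$, $Q=s_0W$, and $\varepsilon$ a small absolute constant. Then $v\ge\phi(W)/(2W)$, and \eqref{eq:BV} implies \eqref{eq:dist} with $D=x^\varepsilon$.

Let $h_1,\dots,h_r$ be the first $r$ primes exceeding $r$, so that $h_j\le r^2\le k$. Modulo any prime $s$ they occupy $\nu_s<s$ classes. Put $\kappa:=\prod_{s\mid W}(s-\nu_s)$. Define
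\[
 \varpi_p(n):=\frac W{3\kappa y}F(n+h_1p,\dots,n+h_rp)^2
\]
if $|n|\le y$ and every $n+h_jp$ is coprime to $W$, and $\varpi_p(n):=0$ otherwise. The coprimality condition allows $\kappa$ classes of $n$ modulo $W$, so $\sum_n\varpi_p(n)<1$ by Lemma \ref{lem:transfer}(i). By \eqref{eq:sup}, $\varpi_p(n)\le x^{-2/3}$. We obtain the law of $\bn_p$ from $\varpi_p$ by spreading the missing mass evenly over the integers in $[-y,y]$.

Fix $q$ and $i\le r$, and take $n=q-h_ip\in[-y,y]$. The arguments of $F$ become $L_j(p)=q+(h_j-h_i)p$. As $L_i(p)=q$ is a prime exceeding $x$, we may replace $F$ by $F_i$. The other $L_j$ have distinct nonzero roots modulo each sieving prime. For $s\mid W$, the coprimality condition excludes $\nu_s-1$ nonzero classes of $p$ modulo $s$, so it allows exactly $\kappa$ reduced classes modulo $W$. Lemma \ref{lem:transfer}(ii) gives
\[
 \sum_{p\in\cP}\varpi_p(q-h_ip)\gg\frac Wy\cdot\frac{x\beta}{\phi(W)\log x}\gg\frac xy\cdot\frac{\log r}r.
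\]
Now sum over $i$.
\end{proof}

Next we introduce the tilt. Independently for each $s\in\cS$, let $\ba_s$ be a uniformly random class modulo $s$ with probability $s^{-\tau}$, and the zero class otherwise. Let $\bU$ be the set of elements of $\cV$ that these classes leave uncovered. For $A\subseteq\cV$, put
\[
 \Pi(A):=\PP(A\subseteq\bU),\qquad Z(A):=\ind{A\subseteq\bU}/\Pi(A).
\]
Let $A^*$ be the product of those primes in $\cS$ that divide some element of $A$. We omit braces when $A$ has one element.

If $n\in\cV$ is prime, then $n^*=1$. If $n\in\cV$ is composite, then $n^*\ge\sqrt x$. Indeed, its prime factors are all $\gg\log x$, hence all $\ll y/\log x=o(x)$. Those up to $w$ lie in $\cZ$, so their product is at most $w^{O(\log w)}=x^{o(1)}$.

Suppose that $\#A\le2k$ and that $A$ occupies $\nu$ classes modulo $s$. The class $\ba_s$ misses $A$ with probability $s^{-\tau}(1-\nu/s)$ if $s\mid A^*$, and with probability $1-\nu s^{-1-\tau}$ otherwise. In both cases this equals $(s,A^*)^{-\tau}(1-s^{-1-\tau})^{\#A}$ up to a factor $1+O(k/w)$. The factor is $1+O(k^2/s^2)$ unless $s$ is one of the $O((\log x)^3)$ primes that divide an element of $A$ or a difference of two elements. Hence
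\begin{equation}\label{eq:survive}
 \Pi(A)=\big(1+O((\log x)^{-90})\big)\,\sigma^{\#A}(A^*)^{-\tau},\qquad\sigma:=\prod_{s\in\cS}(1-s^{-1-\tau}).
\end{equation}
Mertens' estimates give
\begin{equation}\label{eq:sigma}
 \frac1{\log x}\le\sigma\le\exp\Big(-\sum_{w<s\le\exp(1/\tau)}\frac{1-\tau\log s}s\Big)\ll\tau\log w\ll\frac{\log_2x\log_3x}{\log x}.
\end{equation}
In particular, $\Pi(A)\gg(\log x)^{-2\#A}\ge x^{-o(1)}$.

\begin{lemma}[Variance estimate]\label{lem:variance}
Let $A\subseteq\cV$ with $\#A\le1$. Let $\bB$ be a random set with $A\subseteq\bB\subseteq\cV$ and $\#\bB\le k$. Suppose that
\begin{enumerate}
\item[(a)] $\PP(m\in\bB)\le x^{-1/3}$ for every $m\notin A$;
\item[(b)] $\PP(d\text{ divides }(\bB\setminus A)^*)\le d^{-1/3}$ for every positive integer $d\le x^2$.
\end{enumerate}
Then $Y:=\sum_B\PP(\bB=B)Z(B)$ satisfies $\EE|Y-Z(A)|\ll(\log x)^{-10}$.
\end{lemma}

\begin{proof}
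Let $\bB'$ be an independent copy of $\bB$. Since $\EE Z(A)Z(B)=1/\Pi(A)$ for $A\subseteq B$, we have
\[
 \EE(Y-Z(A))^2=\frac{\EE R(\bB,\bB')-1}{\Pi(A)},\qquad R(B,B'):=\frac{\Pi(B\cup B')\Pi(A)}{\Pi(B)\Pi(B')}.
\]
As $\Pi(A)\gg(\log x)^{-2}$, it suffices to show that $\EE R\le1+O((\log x)^{-23})$.

We always have $R\le x^{o(1)}$, and $\PP(\bB\cap\bB'\ne A)\le kx^{-1/3}$ by (a). So we need only consider pairs with $B\cap B'=A$. For these, \eqref{eq:survive} gives
\[
 R(B,B')=\big(1+O((\log x)^{-90})\big)g^\tau,\qquad g:=\gcd(B^*,B'^*)/A^*.
\]
Here $g$ divides both $B^*$ and $(B'\setminus A)^*$. We claim that $g^\tau\le d^{1/12}$ for some divisor $d\le x^2$ of $g$. If $g\le x$, take $d=g$. Otherwise $g$, whose prime factors are at most $x$, has a divisor $d\in(x,x^2]$, and $g^\tau\le y^{k\tau}=x^{o(1)}$. This proves the claim. Now fix $B$ and average over $\bB'$. By (b), the mean of $g^\tau$ is at most
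\[
 \sum_{d\mid B^*}d^{1/12-1/3}\le(1+w^{-1/4})^{(\log x)^2}=1+O((\log x)^{-23}).\qedhere
\]
\end{proof}

\begin{proof}[Deduction of Theorem \ref{thm:cover}]
\emph{The blocks.} Let $\bn$ be a uniformly random integer in $[-y,y]$. For $p\in\cP$, let $\bB_p$ be one of the following two sets, each with probability $1/2$:
\begin{itemize}
\item the prime elements of $\cV\cap\{\bn_p+p,\dots,\bn_p+kp\}$;
\item the composite elements of $\cV\cap\{\bn+p,\dots,\bn+kp\}$.
\end{itemize}
For $n\in\cV$, put $\Delta(n):=\sum_{p\in\cP}\PP(n\in\bB_p)$. If $n$ is prime, then $\Delta(n)\gg(x/y)\log_2x$ by Lemma \ref{lem:primes}, and $\Pi(n)\ll\sigma$. If $n$ is composite, then
\[
 \Delta(n)\gg\frac{k\,\#\cP}y\gg\frac1{\log x(\log_2x)^2},\qquad\Pi(n)\ll\sigma x^{-\tau/2}=\frac\sigma{(\log_2x)^5}.
\]
By \eqref{eq:sigma}, the ratio $\Delta(n)/\Pi(n)$ exceeds $\log_3x$ in the first case and $2\log_2x$ in the second. Therefore
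\begin{equation}\label{eq:left}
 \sum_{n\in\cV}\Pi(n)\exp\Big(-\frac{\Delta(n)}{\Pi(n)}\Big)\ll\frac{\sigma\pi(y)}{\log_2x}+\frac y{(\log x)^2}\ll\frac x{\log x}.
\end{equation}

\emph{Concentration.} Define $\bB^{(n)}$ by picking $p\in\cP$ with probability $\PP(n\in\bB_p)/\Delta(n)$, and then conditioning $\bB_p$ to contain $n$. We check that Lemma \ref{lem:variance} applies to $\bB_p$ with $A=\emptyset$, and to $\bB^{(n)}$ with $A=\{n\}$.

We have $\PP(m\in\bB_p)\le kx^{-1/2}$. If $m\in\cV$ and $m\ne n$, then at most one $p\in\cP$ divides $m-n$, so $\PP(m\in\bB^{(n)})\le kx^{-1/2}/\Delta(n)$. This gives (a).

In (b) we may assume that $d>1$ is a product of distinct primes of $\cS$, and only blocks of composites contribute. For $\bB_p$, the event in (b) confines $\bn$ to at most $k^{\omega(d)}$ classes modulo $d$. For $\bB^{(n)}$ with $n$ composite, the prime $p$ is uniform in $\cP$. The event forces $d\mid\prod_{0<|j|<k}(n+jp)$, which confines $p$ to at most $(2k)^{\omega(d)}$ classes modulo $d$. Since $d\le x^2$ and $(\log x)^{\omega(d)}\le d^{1/100}$, both probabilities are
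\[
 \ll(2k)^{\omega(d)}\Big(\frac1d+\frac1x\Big)\log x\ll d^{1/50-1/2}.
\]
As $d>w$, this gives (b). Write $Y_p$ and $Y^{(n)}$ for the corresponding sums $Y$. Then
\begin{equation}\label{eq:conc}
 \EE|Y_p-1|\ll(\log x)^{-10},\qquad\EE|Y^{(n)}-Z(n)|\ll(\log x)^{-10},
\end{equation}
and by definition
\begin{equation}\label{eq:Yn}
 \Delta(n)Y^{(n)}=\sum_{p\in\cP}\sum_{B\ni n}\PP(\bB_p=B)Z(B).
\end{equation}

\emph{The covering.} We have $Y_p>0$, because $\bB_p$ is empty with positive probability. Given the $\ba_s$, select a block $B$ for each $p\in\cP$ independently, with probability $\PP(\bB_p=B)Z(B)/Y_p$. Let $\ba_p$ be a class modulo $p$ containing it. Let $\mu(n)$ be the expected number of selected blocks that contain $n$, given the $\ba_s$. This is the right side of \eqref{eq:Yn} with an extra factor $1/Y_p$ in each term. Blocks have at most $k$ elements, so
\[
 \sum_{n\in\cV}|\mu(n)-\Delta(n)Y^{(n)}|\le k\sum_{p\in\cP}Y_p\Big|\frac1{Y_p}-1\Big|=k\sum_{p\in\cP}|Y_p-1|.
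\]
Since $\sum_n\Delta(n)\le k\,\#\cP\le x$, it follows from \eqref{eq:conc} that
\begin{equation}\label{eq:err}
 \sum_{n\in\cV}\EE|\mu(n)-\Delta(n)Z(n)|\ll x(\log x)^{-10}.
\end{equation}
By independence, an element $n\in\bU$ lies in no selected block with conditional probability at most
\[
 \exp(-\mu(n))\le\exp(-\Delta(n)/\Pi(n))+|\mu(n)-\Delta(n)Z(n)|.
\]
By \eqref{eq:left} and \eqref{eq:err}, the expected number of uncovered elements of $\cV$ is $O(x/\log x)$. Some outcome does at least this well.
\end{proof}

\section{Main theorem and deduction of Theorem \ref{thm:main}}

\begin{definition}[{\cite{BF}}]
A function $f_1:[T_1,\infty)\to[x_1,\infty)$, where $T_1,x_1\ge1$, is \emph{of the first kind} if it is an increasing bijection, $f_1(T)\le\log T$, $f_1(2T)\sim f_1(T)$, and $f_1(T)/f_1(T^\eta)$ has a finite limit as $T\to\infty$ for each $\eta\in(0,1]$.
\end{definition}

The following hypothesis concerns a number $\theta\in(0,1]$ and a function $f_1$ of the first kind. It is the part of \cite[Hypothesis 5.3]{BF} that we need.\footnote{There the product defining $W$ is misprinted as running over $p\le N^\eta$. The range $p\le f_1(N^\eta)$ is the one used in \cite[\S6]{BF}.}

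\begin{hypothesis}\label{hyp}
For all $A>0$ and $\delta\in(0,\theta)$, there is an $\eta\in(0,\delta/2]$ with the following property. For each large $N$ there is a set $\cZ$ of primes up to $N$ with
\[
 \sum_{p\in\cZ,\ p\ge p'}\frac1p\ll\frac1{p'}\ll\frac1{\log_2N}\qquad(p'\in\cZ),
\]
such that $W:=\prod_{p\le f_1(N^\eta),\,p\notin\cZ}p$ satisfies
\[
 \sum_{e\le N^{\theta-\delta}/W}E(N;eW)\ll\frac N{\phi(W)(\log N)^A}.
\]
Here $e$ is squarefree, coprime to $W$, and free of primes in $\cZ$. The implied constants do not depend on $N$.
\end{hypothesis}

\begin{theorem}\label{thm:general}
Assume Hypothesis \ref{hyp} for $\theta$ and $f_1$. Let $f$ be a positive nondecreasing function with $f(2T)\sim f(T)$ such that, writing $t=f_1(T)$,
\begin{equation}\label{eq:range}
 \frac t{\log t}=o(f(T))\quad\text{and}\quad f(T)=o\Big(\frac{t\log t}{(\log_3t)^3}\Big)\qquad(T\to\infty).
\end{equation}
Let $M>2/\theta$ be an integer. If $0\le\alpha_1\le\dots\le\alpha_M$, then $\alpha_j-\alpha_i\in\cL[f]$ for some $i<j$. Consequently, with $\meas$ denoting Lebesgue measure,
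\begin{align}
 \meas(\cL[f]\cap[0,X])&\ge\frac X{(M-1)(1+\frac12+\dots+\frac1{M-1})}&&(X\ge0),\label{eq:m1}\\
 \meas(\cL[f]\cap[0,X])&\ge(1-o(1))\frac X{M-1}&&(X\to\infty).\label{eq:m2}
\end{align}
\end{theorem}

This contains \cite[Theorem 6.2]{BF}, in which $M=\lceil2/\theta\rceil+1$ and $f=f_2\circ f_1$. There $f_2$ is an increasing bijection with $f_2(Ct)\sim Cf_2(t)$ for each $C>0$, $t/\log t=o(f_2(t))$, and $f_2(t)=o(t\log t\log_3t/\log_2t)$. These conditions imply \eqref{eq:range}. They also imply $f(2T)\sim f(T)$, since for each $C>1$ and large $T$ we have $f(T)\le f(2T)\le f_2(Cf_1(T))\sim Cf(T)$.

\begin{proof}[Proof of Theorem \ref{thm:general}]
Take $\varepsilon$ small in terms of $\theta$ and $M$, and let $K$ be a multiple of $M$ that is large in terms of $\varepsilon$. Apply Hypothesis \ref{hyp} with $A=20K^2+1$ and $\delta=\varepsilon$, and let $N\to\infty$. Note that $W\le4^{\eta\log N}\le N^\varepsilon$.

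\emph{The clusters.} The set $\cZ$ satisfies \eqref{eq:Z} uniformly for $2\le x\le\log N$. Let $C$ be as in Corollary \ref{cor:cover}, put $x:=f_1(N^\eta)/C$, and define $y$ as in \S\ref{sec:cover}. Then $x\asymp f_1(N)$, so $x/\log x=o(f(N))$ and $f(N)=o(y)$ by \eqref{eq:range}. We may therefore apply the corollary to the intervals
\[
 \cI_j:=\big(2x+\alpha_jf(N),\ 2x+\alpha_jf(N)+x/\log x\big]\qquad(j\le M).
\]
Write $\cH=\{h_1,\dots,h_K\}$, and choose $b$ with $b\equiv-a_p\ (p)$ for all $p\mid W$. Each $b+h_i$ is coprime to $W$. From now on, $n$ runs over the integers in $(N,2N]$ with $n\equiv b\ (W)$. For such $n$, every prime in $(n+2x,n+y]$ lies in $n+\cH$.

\emph{Primes in two clusters.} Let $Q$ be the product of the primes that lie in $\cZ$ or divide $W\prod_{i<j}(h_j-h_i)$. It is divisible by every prime up to $K^5$, and $\omega(Q)\ll\log N$. Each $h_j-h_i$ has at most one prime factor exceeding $x$, so $v=\phi(Q)/Q\sim\phi(W)/W$. Take $F$ and $u$ from Proposition \ref{prop:weight}, with $X=N$ and $r=K$. As $K$ is large, $u\ge1/\varepsilon$.

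Put $\varpi(n):=F(n+h_1,\dots,n+h_K)^2$. We claim that, for $i\ne j$,
\begin{align*}
 \sum_n\varpi(n)&\le(1+O(\varepsilon))\frac NW,\\
 \sum_{n+h_i\text{ prime}}\varpi(n)&\ge(1-O(\varepsilon))\frac uK\cdot\frac NW,\\
 \sum_{n+h_i,\ n+h_j\text{ prime}}\varpi(n)&\le\Big(\frac2\theta+O(\varepsilon)\Big)\frac{u^2}{K^2}\cdot\frac NW,
\end{align*}
with implied constants depending only on $\theta$. The first bound follows from part (i) of the proposition and Lemma \ref{lem:transfer}(i). In the third sum, replace $F$ by the weight $F'$ of part (iii), with $D=N^{\theta/2-2\varepsilon}$, and then drop the condition that $n+h_j$ be prime. Both $F$ and $F'$ have level $N^{\theta/2-\varepsilon}$, so the hypothesis supplies \eqref{eq:dist}. The second and third bounds now follow from Lemma \ref{lem:transfer}(ii), applied in the variable $p=n+h_i$. Here we have moved the range of $p$ to $(N,2N]$, which by \eqref{eq:sup} costs $O(yN^{\theta-2\varepsilon+o(1)})=o(N/W)$.

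Let $H(n)$ be the number of primes in $n+\cH$. Suppose that for every $n$ these primes lie in a single cluster $n+\cH_j$. Then $H(n)(H(n)-1)$ counts only ordered pairs from a common cluster, and $\cH$ has at most $K^2/M$ such pairs. Hence
\begin{align*}
 0\le\sum_n(H(n)-u)^2\varpi(n)&=\sum_n\big(H(n)(H(n)-1)-(2u-1)H(n)+u^2\big)\varpi(n)\\
 &\le\Big(\frac2{\theta M}-1+O(\varepsilon)\Big)\frac{u^2N}W.
\end{align*}
This is impossible for small $\varepsilon$, because $M>2/\theta$.

\emph{Conclusion.} Thus, for some $n$, two clusters contain primes. Listing the primes of $(n+2x,n+y]$ in order, we find consecutive primes $p_m,p_{m+1}\in(N,3N]$ that lie in different clusters. Since $f(p_m)\sim f(N)$ and $x/\log x=o(f(N))$,
\[
 d_m/f(p_m)=\alpha_j-\alpha_i+o(1)\quad\text{for some }i<j.
\]
One pair $i<j$ occurs for arbitrarily large $N$, and for this pair $\alpha_j-\alpha_i\in\cL[f]$.

The measure bounds follow as in \cite[Corollary 1.2]{BFM}. Let $\cL_X$ be the closed set $\cL[f]\cap[0,X]$. Taking $\alpha_j=j\alpha$ shows that the sets $j^{-1}\cL_X$, $1\le j<M$, together contain $[0,X/(M-1)]$. This gives \eqref{eq:m1}. Next, take a longest sequence $0\le\alpha_1\le\dots\le\alpha_l$ with no $\alpha_j-\alpha_i$ $(i<j)$ in $\cL[f]$. Then $l<M$, and by maximality the sets $\alpha_i+\cL_X$ together contain $[\alpha_l,X]$. This gives \eqref{eq:m2}.
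\end{proof}

\begin{proof}[Deduction of Theorem \ref{thm:main}]
We show that Theorem \ref{thm:general} is unconditional when $\theta=1/2$, for every $f_1$ of the first kind. Fix $A>0$ and $\delta\in(0,1/2)$, and let $\eta>0$ be small enough. By \cite[Lemma 4.1 and Theorem 4.2]{BFM}, for each large $N$ there is a number $z_N\le N^{4\eta}$, either $1$ or a prime $\gg\log_2N$, such that
\[
 \sum_{\substack{m\le N^{1/2-\delta}\\ W\mid m,\ (m,z_N)=1}}\max_{(a,m)=1}\Big|\psi(N;m,a)-\frac{\psi(N)}{\phi(m)}\Big|\ll\frac N{\phi(W)(\log N)^A}
\]
for every squarefree $W<N^{2\eta}$ whose prime factors are less than $N^{2\eta/\log_2N}$. Here $\psi$ is Chebyshev's function.

Apply this at $N$ and at $2N$, with $\cZ:=\{z_N,z_{2N}\}\setminus\{1\}$ and $W$ as in Hypothesis \ref{hyp}. Proper prime powers contribute $O(N^{1-\delta}/W)$. We obtain the hypothesis for $\theta=1/2$, except that each prime $p\in(N,2N]$ is counted with weight $\log p/\log N$. The bound for $E$ was used only through Lemma \ref{lem:transfer}(ii). The proof of that lemma applies equally to weighted counts, and its conclusion is unchanged because the weights are $1+o(1)$ and the summands are nonnegative.

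Finally, take $f_1=\log$, $f=R_1$ and $M=5$. Then $f(T)=t\log t/\log_2t$, which satisfies \eqref{eq:range}.
\end{proof}

\end{document}
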